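\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cont{\mathfrak{c}}
\newcommand\grp[1]{\langle{#1}\rangle}
\newcommand\du[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}

\title[Dense images in compact groups]{A Hewitt-Marczewski-Pondiczery type theorem for abelian groups with general compact targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

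\begin{document}
\begin{abstract}
Dikranjan and Shakhmatov described the subsets $S$ of an abelian group $G$ that some homomorphism maps onto a dense subset of a torus $\T^\kappa$. We replace the torus by a general compact abelian group $K$. We give an algebraic criterion when $K$ is a countable product of infinite powers of metrizable groups, and a criterion valid for every $K$ when $G$ is torsion-free. For arbitrary $G$ and $K$ we reduce the problem to a separable quotient of $K$, subject to one restriction at cardinals of countable cofinality, which cannot be dropped.

In particular, let $\kappa$ be infinite, $\tau=\log\kappa$, and let $L\ne\{0\}$ be a compact abelian group of weight at most $2^\tau$ if $\cf\tau>\omega$, and at most $2^{<\tau}$ otherwise. Then these conditions are equivalent:
\begin{itemize}
\item[(i)] some homomorphism $G\to L^\kappa$ maps $S$ onto a dense set;
\item[(ii)] $S$ is not covered by fewer than $\tau$ cosets of finitely many subgroups of the form $\{g\in G:g\otimes\chi=0\}$, where $0\neq\chi\in\du L$.
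\end{itemize}
The homomorphism can be taken injective whenever $G$ embeds in $L^\kappa$ as an abstract group.
\end{abstract}

\maketitle

All groups are abelian and all group topologies are Hausdorff. Homomorphisms are not assumed to be continuous. We write $\N$ for the positive integers, $\T=\mathbb R/\Z$, $\Z(n)=\Z/n\Z$, $\Z_p$ for the $p$-adic integers, and $\cont=2^\omega$. For cardinals $\kappa,\tau$ and an ordinal $\alpha$, put
$$
\log\kappa=\min\{\lambda\ge\omega:\kappa\le2^\lambda\},\qquad 2^{<\tau}=\sup\{2^\lambda:\lambda<\tau\},\qquad \|\alpha\|=\max\{|\alpha|,\omega\}.
$$

For a group $A$, let $A[b]=\{g\in A:bg=0\}$, so that $A[0]=A$. The torsion part of $A$ is $t(A)$, its $p$-component is $t_p(A)$, and $A^{(\kappa)}$ is the direct sum of $\kappa$ copies of $A$.

For a compact group $K$, the group of continuous characters is $\du K$, and $M^\perp\subseteq\du K$ is the annihilator of $M\subseteq K$. With the topology of pointwise convergence, $\Hom(A,K)$ is the compact group dual to $A\otimes\du K$. If $K$ is infinite, its weight, size and density satisfy $w(K)=|\du K|$, $|K|=2^{w(K)}$ and $d(K)=\log w(K)$ \cite{Kak}.

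\section{Introduction}

Let us say that a subset $S$ of a group $G$ \emph{can be sent densely} in a compact group $K$ if $\pi(S)$ is dense in $K$ for some homomorphism $\pi:G\to K$. By Weyl's theorem \cite{W}, every infinite set of integers can be sent densely in $\T$. Tkachenko and Yaschenko \cite{TY} used the target $\T^\omega$ to study Markov's question \cite{Mar} of which subsets of a group are dense in some group topology.

The problem for tori was settled by Dikranjan and Shakhmatov. For infinite $\kappa$, a set $S$ can be sent densely in $\T^\kappa$ exactly when $|nS|\ge\log\kappa$ for all $n\in\N$, and a monomorphism will do if $|G|\le2^\kappa$. For $\kappa>\cont$ this is their algebraic form of the Hewitt-Marczewski-Pondiczery theorem \cite[Theorems 2.5 and 2.6]{DS1}. The case $\kappa\le\cont$ comes from \cite{DS2}, where the subgroups $\T[n]^\cont$ also occur as targets. For general targets, the closest work known to us concerns $S=G$: Dikranjan and Giordano Bruno \cite{DG} described the compact groups with a dense free abelian subgroup.

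The topological theorem of Hewitt, Marczewski and Pondiczery allows arbitrary factors of small density, and our aim is to give its algebraic form a similar scope. We isolate a covering condition, $K$-wideness, which is always necessary. Theorem \ref{main} shows that, apart from a restriction at countable cofinality, every further obstruction lies in a canonical separable quotient of $K$. Theorem \ref{products} shows that there is no further obstruction for countable products of infinite powers of metrizable groups, whatever the exponents. The theorem for tori is the case $L=\T$ of Corollary \ref{powers}. For torsion-free $G$, Corollary \ref{torsionfree} gives the answer for every compact $K$. Section \ref{sec:Markov} treats Markov's question for topologies with a prescribed completion and for pro-$p$ topologies.

One would like $K$-wideness to be sufficient for all $K$. This is false, even for large powers of connected groups (Example \ref{sharp}). The cases that we leave open are listed in Section \ref{sec:questions}.

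As in \cite{DS1}, the homomorphism is built by prescribing its values on elements of $S$ one at a time. There are three new difficulties. The target need not be divisible, it need not be a product of small groups, and its different quotients may require different numbers of elements of $S$. We deal with them in Lemmas \ref{isolation}, \ref{detect} and \ref{family}, respectively.

\section{Sending a subset densely in a compact group}

\begin{definition}
Let $K$ be a compact group and $\chi\in\du K$. For a group $A$, put
$$
N_\chi(A)=\{g\in A:\chi(\gamma(g))=0\text{ for all }\gamma\in\Hom(A,K)\},
$$
and let $\delta(\chi)=d\bigl(K/\overline{N_\chi(K)}\bigr)$. A subset $S$ of a group $G$ is \emph{$K$-wide} if it is non-empty and is not covered by finitely many sets $B+N_\chi(G)$, where $\delta(\chi)$ is infinite and $|B|<\delta(\chi)$.
\end{definition}

\begin{proposition}\label{basic}
Let $K$ be a compact group, $\chi\in\du K$, and let $A$ be a group.
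\begin{itemize}
\item[(i)] $N_\chi(A)=\{g\in A:g\otimes\chi=0\text{ in }A\otimes\du K\}=\sum\{aA[b]:a,b\in\Z,\ a\chi\in b\du K\}$.
\item[(ii)] Every homomorphism $A\to K$ maps $N_\chi(A)$ into $N_\chi(K)$, and $N_\chi(K)\subseteq\ker\chi$.
\item[(iii)] For infinite $\tau$, at most $2^\tau$ characters of $K$ have $\delta\le\tau$.
\item[(iv)] If $K=\prod_iK_i$ and $\chi$ has components $\chi_i\in\du{K_i}$, then $N_\chi(A)=\bigcap_iN_{\chi_i}(A)$. If $\chi_i\ne0$ and the factor $K_i$ is repeated $\kappa\ge\omega$ times, then $\delta(\chi)\ge\log\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The first equality is duality. For the second, we show that for any groups $A,X$ and any $g\in A$, $x\in X$,
\begin{equation}\label{tensor}
g\otimes x=0\quad\Longleftrightarrow\quad g\in\sum\{aA[b]:ax\in bX\}.
\end{equation}
(This is a case of Herzog's criterion \cite{Her}.) The implication from right to left is clear. If $g\otimes x=0$, then this already holds in $A\otimes Y$ for a finitely generated subgroup $Y\ni x$. Decomposing $Y/\grp x$ into cyclic groups, we present $Y$ by generators $x,y_1,\dots,y_r$ and relations $a_0x=0$, $a_ix=b_iy_i$. By right exactness, $g=a_0g_0+\dots+a_rg_r$ with $b_ig_i=0$ for $i\ge1$.

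Item (ii) is immediate. By (i), there are at most $\cont$ subgroups $N_\chi(K)$. If $\delta(\chi)\le\tau$, then $\chi$ is one of the at most $2^\tau$ characters of $K/\overline{N_\chi(K)}$. This gives (iii).

The first claim of (iv) holds because the coordinates of a homomorphism into $K$ can be chosen independently. It implies that the $\kappa$ copies of $\chi_i$ all vanish on $N_\chi(K)$, which gives the second.
\end{proof}

For $\chi\ne0$, the subgroups $N_\chi(G)$ are the groups $G[n]$, $n\in\N$, when $K=\T$, and they equal $t(G)$ when $K=\du\Q$. A character of order $p$ gives $pG+t(G)$ when $K=\Z_p$, and $pG+G[p^n]$ when $K=\Z(p^{n+1})$.

\begin{lemma}\label{necessary}
Let $K$ be a compact group.
\begin{itemize}
\item[(i)] If $q$ is a continuous homomorphism of $K$ onto an infinite group $L$ and $|q(B)|<d(L)$, then $B$ is nowhere dense in $K$.
\item[(ii)] If $\pi:G\to K$ is a homomorphism and $\pi(S)$ is dense, then $S\cap\pi^{-1}(U)$ is $K$-wide for every non-empty open $U\subseteq K$.
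\end{itemize}
\end{lemma}

\begin{proof}
If (i) failed, then finitely many translates of $B$ would have dense union in $K$, and the image of this union would be a dense subset of $L$ of size less than $d(L)$. By (i) and Proposition \ref{basic}(ii), $\pi$ maps every set that is not $K$-wide to a nowhere dense set. This gives (ii).
\end{proof}

\begin{definition}
For a compact group $K$, let $K^\circ=\bigcap\{\ker\chi:\delta(\chi)\le\omega\}$. We call $K$ \emph{tame} if, whenever $\delta$ takes an uncountable value $\tau$ of countable cofinality, $K$ is a product of groups of weight at most $2^{<\tau}$.
\end{definition}

By Proposition \ref{basic}(iii), $|(K^\circ)^\perp|\le\cont$, so $K/K^\circ$ is separable. Every compact group of density less than $\aleph_\omega$ is tame, and so is every product of separable compact groups.

\begin{theorem}\label{main}
Let $K$ be a tame compact group. For a subset $S$ of a group $G$, conditions \textup{(i)} and \textup{(ii)} are equivalent:
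\begin{itemize}
\item[(i)] there is a homomorphism $\pi:G\to K$ with $\pi(S)$ dense in $K$;
\item[(ii)] there is a homomorphism $\rho:G\to K$ such that $S\cap\rho^{-1}(U+K^\circ)$ is $K$-wide for every non-empty open $U\subseteq K$.
\end{itemize}
If $K^\circ=K$, that is, if $\delta(\chi)>\omega$ for all $\chi\ne0$, they are therefore equivalent to
\begin{itemize}
\item[(iii)] $S$ is $K$-wide.
\end{itemize}
If $K^\circ=K$ and $K$ is topologically isomorphic to $K^\omega$, then for any homomorphism $\iota:G\to K$ one can require in \textup{(i)} that $\ker\pi\subseteq\ker\iota$.
\end{theorem}

\begin{theorem}\label{products}
Let $K=\prod_nL_n^{\kappa_n}$, where $n$ runs over a non-empty countable set, the $L_n$ are non-trivial compact metrizable groups and the $\kappa_n$ are infinite cardinals. For a subset $S$ of a group $G$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $S$ can be sent densely in $K$;
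\item[(ii)] $S$ is $K$-wide;
\item[(iii)] $S$ is not covered by finitely many sets $B+N_\psi(G)$, each having $0\ne\psi\in\du{L_n}$ and $|B|<\log\kappa_n$ for some $n$.
\end{itemize}
Moreover, given countably many such sets and a homomorphism $\iota:G\to K$, a single homomorphism $\pi$ with $\ker\pi\subseteq\ker\iota$ sends them all densely in $K$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}. We first draw their consequences.

\begin{corollary}\label{powers}
Let $\kappa$ be an infinite cardinal, $\tau=\log\kappa$, and $L$ a non-trivial compact group. Assume that $w(L)\le2^\tau$ if $\cf\tau>\omega$, and that $w(L)\le2^{<\tau}$ if $\cf\tau=\omega$. Then $S\subseteq G$ can be sent densely in $L^\kappa$ if and only if
\begin{equation}\label{cover}
S\not\subseteq\bigcup_{\chi\in F}\bigl(B+N_\chi(G)\bigr)\quad\text{for all finite }F\subseteq\du L\setminus\{0\}\text{ and all }B\subseteq G\text{ with }|B|<\tau.
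\end{equation}
This can be done by a monomorphism if and only if, in addition, $G$ embeds in $L^\kappa$.
\end{corollary}

\begin{proof}
If $\tau=\omega$, then $L$ is metrizable and Theorem \ref{products} applies. Let $\tau>\omega$ and $K=L^\kappa$. Since $d(K)\le\tau$, Proposition \ref{basic}(iv) shows that $\delta(\chi)=\tau$ for all non-zero $\chi\in\du K$, and that $K$-wideness means \eqref{cover}. So $K$ is tame, $K^\circ=K\cong K^\omega$, and Theorem \ref{main} applies.
\end{proof}

Next we determine which groups obey the same criterion as a torus.

\begin{corollary}
Let $K$ be an infinite compact group whose density $\tau$ has uncountable cofinality. These conditions are equivalent:
\begin{itemize}
\item[(i)] a subset $S$ of a group can be sent densely in $K$ precisely when $|nS|\ge\tau$ for all $n\in\N$;
\item[(ii)] no non-zero element of $\du K$ is divisible by infinitely many integers.
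\end{itemize}
\end{corollary}

\begin{proof}
If $\chi\ne0$ is divisible by all members of an infinite set $J\subseteq\N$, then $G=\bigoplus_{b\in J}\Z(b)^{(\tau)}$ satisfies $N_\chi(G)=G$, and (i) fails for $S=G$.

Assume (ii). Then $\du K$ is torsion-free, and each $\chi\neq0$ is $n\psi$, where $n\in\N$ and $\grp\psi$ is pure. Hence $a\chi\in b\du K$ if and only if $b$ divides $an$, so $N_\chi(A)=A[n]$ for all $A$. Every $n\in\N$ arises in this way. As $K/K[n]\cong nK=K$, we have $\delta(\chi)=\tau$. Now (i) follows from Theorem \ref{main}.
\end{proof}

Condition (ii) holds for every connected, locally connected $K$, since then the subgroups of finite rank of $\du K$ are free.

For torsion-free $G$ no hypothesis on $K$ is needed. Let $r_0$ and $r_p$ be the free rank and the $p$-ranks of $\du K$. Let $K_{\rm fin}$ be the quotient of $K$ dual to $\bigoplus\{t_p(\du K):r_p<\omega\}$; it is a product of finitely generated $\Z_p$-modules, one for each $p$. Call a subset of $G$ \emph{large} if it is non-empty and is not covered by finitely many sets of the following two kinds:
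\begin{itemize}
\item $B+pG$, where $r_p\ge\omega$ and $|B|<\log r_p$;
\item sets of size less than $\log r_0$, provided that $r_0>0$.
\end{itemize}

\begin{corollary}\label{torsionfree}
A subset $S$ of a torsion-free group $G$ can be sent densely in a compact group $K$ if and only if there is a homomorphism $\sigma:G\to K_{\rm fin}$ such that $S\cap\sigma^{-1}(U)$ is large for every non-empty open $U\subseteq K_{\rm fin}$. For connected $K\ne\{0\}$ this just says that $|S|\ge d(K)$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{necessary}(i), since $K/pK\cong\Z(p)^{r_p}$ and $K$ maps onto $\T^{r_0}$.

For sufficiency, we may assume $K\ne K_{\rm fin}$. Embed $\du K$ in $D_1\oplus D_2$, where
$$
D_1=\bigoplus_{r_p<\omega}\Z(p^\infty)^{(r_p)},\qquad D_2=\Q^{(r_0+\omega)}\oplus\bigoplus_{r_p\ge\omega}\Z(p^\infty)^{(r_p)},
$$
omitting the rational summand if $r_0=0$. The dual map $q:\du{D_1}\times\du{D_2}\to K$ is onto. Since $\du K\cap D_1=\du{K_{\rm fin}}$, it maps $\du{D_2}$ onto the kernel of $K\to K_{\rm fin}$. As $G$ is torsion-free, $G\otimes\du{K_{\rm fin}}\to G\otimes D_1$ is injective, so $\sigma$ lifts to $\sigma_1:G\to\du{D_1}$.

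Fix a countable base of $\du{D_1}$. Let $Z$ be the set of points all of whose basic neighbourhoods $W$ have $S\cap\sigma_1^{-1}(W)$ large. Then $Z$ maps onto $K_{\rm fin}$. Otherwise some fibre, and hence the preimage of some non-empty open $U$, would be covered by finitely many $W$ with $S\cap\sigma_1^{-1}(W)$ not large.

Large sets satisfy Theorem \ref{products}(iii) for the group $\du{D_2}$. So some $\sigma_2:G\to\du{D_2}$ sends densely every large set $S\cap\sigma_1^{-1}(W)$ with $W$ basic. The closure of $(\sigma_1,\sigma_2)(S)$ contains $Z\times\du{D_2}$, which $q$ maps onto $K$.
\end{proof}

Some condition involving $\rho$ or $\sigma$ is unavoidable. Every non-empty $S\subseteq\Z$ is $\Z_p$-wide, but it can be sent densely in $\Z_p$ only if it meets all residue classes modulo all powers of $p$. The restriction at countable cofinality is unavoidable as well.

\begin{example}\label{sharp}
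Let $\kappa$ be an infinite cardinal such that $\tau=\log\kappa$ has countable cofinality. \emph{There are a connected compact group $L$ with $w(L)\le2^\tau$ and a group $G$ such that $S=G$ satisfies \eqref{cover}, but no homomorphism $G\to L$ has dense image.}

Take non-zero cardinals $\tau_k<\tau$ increasing to $\tau$ and primes $p_1<p_2<\cdots$. Let $G_k=\Z(p_k)^{(\tau_k)}$ and $G=\bigoplus_kG_k$; then $|\du{G_k}|<\kappa$. Let $V_k=\Z(p_k)^{(\kappa)}$, let $X$ be a maximal torsion-free subgroup of $\Pi=\prod_kV_k$, and let $L=\du X$. Then $L$ is connected and $w(L)\le\kappa^\omega\le2^\tau$.

Non-zero elements $\chi_1,\dots,\chi_r$ of $X$ have infinite supports. Given $B\subseteq G$ with $|B|<\tau$, choose distinct $k_j$ in the support of $\chi_j$ with $|G_{k_j}|>|B|$. Take $g\in G$ that differs from every $b\in B$ in each coordinate $k_j$. Then $(g-b)\otimes\chi_j$ has non-zero image in $G_{k_j}\otimes V_{k_j}$. This proves \eqref{cover}.

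We claim that $x\in p_kX$ whenever $x\in X$ and $x_k=0$. Write $x=p_ky$ with $y\in\Pi$; we may assume $y\notin X$. By maximality, some $x'+jy$ with $x'\in X$ is a non-zero torsion element, and necessarily $p_k\nmid j$. The torsion element $p_kx'+jx$ of $X$ is zero, and the claim follows.

A homomorphism $G\to L$ with dense image is dual to an injection $f:X\to\prod_k\du{G_k}$. By the claim, $f(x)=(h_k(x_k))_k$ for some linear maps $h_k:V_k\to\du{G_k}$. Pick $0\ne v_k\in\ker h_k$. The element $(v_k)_k$ has infinite order, so by maximality a non-zero multiple of it lies in $X$. This multiple is in $\ker f$, a contradiction.
\end{example}

Here $\delta(\chi)=\tau$ for all non-zero characters of $L^\kappa$, and $G$ is $L^\kappa$-wide. For $\tau>\omega$ this shows that tameness cannot be omitted from Theorem \ref{main}. For $\tau=\omega$ it shows that ``metrizable'' cannot be weakened to ``separable'' in Theorem \ref{products}. Thus the criterion \eqref{cover} is valid for all $L$ of density at most $\tau$ \emph{if and only if} $\cf\tau>\omega$. Under GCH, $2^\tau$ is the successor of $2^{<\tau}$, so the bound $2^{<\tau}$ in Corollary \ref{powers} is then optimal.

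\section{Potential density with a prescribed completion}\label{sec:Markov}

Taking $\iota$ injective in Theorems \ref{main} and \ref{products}, we obtain the following.

\begin{theorem}\label{completion}
Let $K$ be either a group as in Theorem \ref{products}, or a tame compact group with $K^\circ=K\cong K^\omega$. For a subset $S$ of a group $G$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $S$ is dense in a group topology on $G$ whose completion is topologically isomorphic to $K$;
\item[(ii)] $S$ is $K$-wide and $G$ embeds in $K$ as an abstract group.
\end{itemize}
\end{theorem}

One may also prescribe only the kind of completion. Here is an instance.

\begin{corollary}
Let $p$ be a prime and $G\ne\{0\}$ a group such that each $p^nG$, $n\ge0$, is trivial or has more than $\cont$ elements. A set $S\subseteq G$ is dense in some group topology on $G$ with pro-$p$ completion if and only if $\bigcap_np^nG=\{0\}$ and $S$ is not a finite union of sets $B$, each satisfying
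$$
|(p^nB+p^{n+1}G)/p^{n+1}G|<\log\log|p^nG|\quad\text{for some $n$ with }p^nG\ne\{0\}.
$$
\end{corollary}

\begin{proof}
Let $K$ be such a completion. Then $\bigcap_np^nK=\{0\}$. If $p^nG\ne\{0\}$ and $L=p^nK$, then $\du L$ is an uncountable $p$-group, so
$$
w(L/pL)=|\du L[p]|=|\du L|\ge\log|p^nG|.
$$
By Lemma \ref{necessary}(i), applied to $x\mapsto p^nx+pL$, the sets $B$ in the statement are nowhere dense.

Conversely, let $K=\prod\{\Z(p^{n+1})^{\kappa_n}:p^nG\ne\{0\}\}$, where $\kappa_n=\log|p^nG|$. Each $G/p^mG$ is a direct sum of cyclic groups. At most $|p^nG|$ of them have order $p^{n+1}$, and none does if $p^nG=\{0\}$. So $G/p^mG$ embeds in $K$, and $G$ embeds in $K^\omega\cong K$. Finally, $S$ satisfies Theorem \ref{products}(iii), because $N_\psi(G)\subseteq pG+G[p^n]$ for every non-zero character $\psi$ of $\Z(p^{n+1})$.
\end{proof}

\section{Technical lemmas}

In this section $K$ is a compact group. The first lemma is a uniform version of Kronecker's theorem, proved by a standard Fourier argument.

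\begin{lemma}\label{Kronecker}
Let $K^*$ be a closed subgroup of $K$ and $V$ a neighbourhood of $0$. There is a finite $F\subseteq\du K\setminus(K^*)^\perp$ such that $K^*\subseteq M+V$ for every subgroup $M$ of $K$ with $M^\perp\cap F=\emptyset$.
\end{lemma}

\begin{proof}
Take a symmetric open $W\ni0$ with $W+W+W\subseteq V$. Let $v$ be the indicator of $W$ divided by its Haar measure, and let $u=v*v$. Then $u$ vanishes outside $W+W$, and $u(x)=\sum_\chi c_\chi e^{2\pi i\chi(x)}$ with $c_\chi\ge0$, $c_0=1$ and $\sum c_\chi<\infty$. Choose $F$ so that the $c_\chi$ with $\chi\notin F\cup(K^*)^\perp$ have sum less than $1$. For $x\in K^*$, the average of $u$ over $x+\overline M$ is $\sum_{\chi\in M^\perp}c_\chi e^{2\pi i\chi(x)}$. This is non-zero, since the terms with $\chi\in(K^*)^\perp$ contribute at least $1$. Hence $x\in\overline M+W+W\subseteq M+V$.
\end{proof}

The next lemma includes the known fact, going back to Varopoulos, that null sequences lift along quotient maps of compact groups.

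\begin{lemma}\label{section}
A continuous epimorphism $q:K\to L$ of compact groups has a right inverse $\sigma$ \textup{(}in general not additive\textup{)} that is continuous at $0$ and satisfies $\sigma(0)=0$.
\end{lemma}

\begin{proof}
Regard $\du L$ as a subgroup of $\du K$. Take a continuous chain $(X_\xi)$ from $X_0=\du L$ to $\du K$ with $X_{\xi+1}=X_\xi+\grp{x_\xi}$. Extend a character $z$ of $\du L$ along this chain as follows. If $x_\xi$ has infinite order modulo $X_\xi$, send it to $0$. If the order is $m$, send it to a solution $t$ of $mt=z(mx_\xi)$ nearest to $0$; this $t$ is no farther from $0$ than $z(mx_\xi)$. Let $\sigma(z)$ be the result. By induction on $\xi$, for each $x\in X_\xi$ the map $z\mapsto\sigma(z)(x)$ vanishes at $0$ and is continuous there.
\end{proof}

For a group $A$ and $g\in A$, let $K(A,g)=\{\gamma(g):\gamma\in\Hom(A,K)\}$. This is a closed subgroup of $K$ with annihilator $\{\chi:g\otimes\chi=0\}$. For a subgroup $H$ of $G$ and $t\in G$, put
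$$
K(t/H)=K(G/H,t+H)=\{\gamma(t):\gamma\in\Hom(G,K),\ \gamma(H)=\{0\}\}.
$$
This group measures the freedom left at $t$ once a homomorphism is fixed on $H$. It decreases as $H$ grows.

A \emph{pattern} is a pair $P=(C,c)$, where $C$ is a finitely generated group and $c\in C$. Up to isomorphism there are countably many patterns. Let $P(A)=\{f(c):f\in\Hom(C,A)\}$. These are the pp-definable subgroups of the model theory of modules \cite{Prest}. Homomorphisms $A\to A'$ map $P(A)$ into $P(A')$, the operation $P$ commutes with products, and $P(K)=K(C,c)$ is closed.

\begin{lemma}\label{isolation}
There is a countable family $\mathscr E$ of subsets of $K$ with the following property. If $H$ is a pure subgroup of a group $G$, $t\in G$, and $V$ is a neighbourhood of $0$ in $K$, then there are a pattern $P$, a set $E\in\mathscr E$ and $a\in H$ such that
$$
E\subseteq V,\qquad t\in a+P(G),\qquad P(K)\subseteq K(t/H)+E.
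$$
\end{lemma}

\begin{proof}
For each closed subgroup $M$ of $K$, Lemma \ref{section} gives a map $r_M:K\to K$ such that $r_M(x)\in x+M$ and $r_M^{-1}(V)$ is a neighbourhood of $M$ for every neighbourhood $V$ of $0$. Note that $B\subseteq M+r_M(B)$ for all $B\subseteq K$.

By \eqref{tensor} with the two factors interchanged, $K(A,g)$ depends only on $\{(a,b):ag\in bA\}$. If $g$ has finite order $m$, this set is determined by $m$ and by the $p$-heights, in $\{0,1,\dots,\infty\}$, of $g,2g,\dots,mg$ for the primes $p\mid m$. So torsion elements, in all groups $A$, give only countably many subgroups $K(A,g)$. Let $\mathscr E$ consist of the sets $r_M(P(K))$, where $P$ is a pattern and $M$ is either one of these subgroups or the connected component $K_0=\bigcap_nnK$.

Put $A=G/H$ and $g=t+H$. It suffices to find a finitely generated subgroup $C\ni g$ of $A$ and $E\in\mathscr E$ with $E\subseteq V$ and $K(C,g)\subseteq K(A,g)+E$. Indeed, by purity the inclusion $C\to A$ lifts to $G$, so $t\in H+P(G)$ for $P=(C,g)$.

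\smallskip
{\sl Case 1: $g$ is torsion.} Tensor products commute with direct limits, so $M=K(A,g)$ is the directed intersection of the groups $K(C,g)$. By compactness, one of them lies in $r_M^{-1}(V)$. Take $E=r_M(K(C,g))$.

\smallskip
{\sl Case 2: $g$ has infinite order.} Since $K_0$ is divisible, $K_0\subseteq K(A,g)$. By compactness, $E=r_{K_0}(nK)\subseteq V$ for some $n\in\N$, and the pattern $(\Z,n)$ shows that $E\in\mathscr E$. As $nK\subseteq K_0+E$, it is enough to find $C$ with
\begin{equation}\label{modn}
K(C,g)\subseteq K(A,g)+nK.
\end{equation}
Let $p^v$ be a prime power exactly dividing $n$. The group $A$ has a $p$-basic subgroup, that is, a $p$-pure direct sum of cyclic groups with $p$-divisible quotient \cite[\S32]{Fu}. Hence $g=b_p+p^vh_p$, where $b_p$ lies in a finitely generated $p$-pure subgroup $B_p$ of $A$. Let $C$ be generated by $g$ and all these $B_p$ and $h_p$.

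The annihilator of the right side of \eqref{modn} consists of the $\chi\in\du K[n]$ with $g\otimes\chi=0$ in $A\otimes\du K$. We must show that $g\otimes\chi=0$ in $C\otimes\du K$, and we may assume that $p^v\chi=0$ for one of our prime powers. Then $g\otimes\chi=b_p\otimes\chi$ in $C\otimes\du K$. The maps
$$
B_p\otimes t_p(\du K)\to A\otimes t_p(\du K)\to A\otimes\du K
$$
are injective, since $B_p$ is $p$-pure and $t_p(\du K)$ is pure. So $b_p\otimes\chi$ vanishes in $B_p\otimes t_p(\du K)$, and hence in $C\otimes\du K$.
\end{proof}

A subgroup $D$ of $K$ \emph{detects} $\chi\in\du K$ if, for every pattern $P$,
$$
\chi(P(K))\ne\{0\}\quad\Longrightarrow\quad\chi(P(K)\cap D)\ne\{0\}.
$$
A \emph{filtration} in a group is a non-decreasing family $(D_\alpha)$ of subgroups, indexed by the ordinals, with $|D_\alpha|\le\|\alpha\|$. It need not exhaust the group. A sum of countably many filtrations is a filtration.

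\begin{lemma}\label{detect}
Let $Y\subseteq\du K$.
\begin{itemize}
\item[(i)] If $\tau\ge\omega$ and $|Y|\le2^\tau$, then some subgroup of size at most $\tau$ detects all $\chi\in Y$.
\item[(ii)] Let $\ell$ assign an uncountable cardinal to each $\chi\in Y$, taking each value $\tau$ at most $2^\tau$ times. Suppose that, for each value $\tau$ of countable cofinality, $K$ is a product of groups of weight at most $2^{<\tau}$. Then $K$ has a filtration $(D_\alpha)$ such that each $\chi\in Y$ is detected by some $D_\alpha$ with $\alpha<\ell(\chi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The image of each $P(K)$ in $\T^Y$ is a compact group of weight at most $2^\tau$, so it has a dense subset of size at most $\tau$. Lift it to $P(K)$, and take the subgroup generated by all the lifts.

(ii) Suppose first that $K=\prod_iK_i$, where each $K_i$ has a filtration $(D_{i,\alpha})$ that detects each character of $K_i$ at some stage below $\min\ell$. We adapt the classical proof of the Hewitt-Marczewski-Pondiczery theorem. Let $J$ be the union of the supports of the members of $Y$. For $i\in J$, put $\ell(i)=\min\{\ell(\chi):\chi\in Y,\ \chi_i\ne0\}$. Each value $\tau$ is again taken at most $2^\tau$ times, so there are pairwise distinct sets $c(i)\subseteq\ell(i)$ with $|c(i)|=\ell(i)$.

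Fix surjections $e_{i,\alpha,P}:\|\alpha\|\to P(K_i)\cap D_{i,\alpha}$. For $\xi<\|\alpha\|$ and finite $u\subseteq v\subseteq\alpha$, consider the point of $P(K)$ whose $i$th coordinate is $e_{i,\alpha,P}(\xi)$ if $i\in J$ and $c(i)\cap v=u$, and is $0$ otherwise. Let $D_\beta$ be generated by all such points with $\alpha\le\beta$. This is a filtration.

Given $\chi\in Y$, take $\alpha<\ell(\chi)$ so large that, for $i$ in the support of $\chi$, the sets $c(i)\cap\alpha$ are distinct and $D_{i,\alpha}$ detects $\chi_i$. If $\chi(P(K))\ne\{0\}$, then $\chi_i(e_{i,\alpha,P}(\xi))\ne0$ for some $i$ and $\xi$. Choosing $u,v$ that single out $i$ within the support of $\chi$, we get a point of $P(K)\cap D_\alpha$ at which $\chi$ is non-zero.

In general we split $Y$ in two according to the cofinality of $\ell(\chi)$, and add the resulting filtrations.

\smallskip
{\sl Case 1: all values of $\ell$ have countable cofinality.} Let $\tau$ be the least value, and take infinite cardinals $\lambda_k<\tau$ increasing to $\tau$. Write $K=\prod_iK_i$ with $|\du{K_i}|\le2^{<\tau}$. Each $\du{K_i}$ is the union of a sequence of sets, the $k$th of size at most $2^{\lambda_k}$. By (i), the $k$th set is detected by a subgroup $D_i^k$ of size at most $\lambda_k$. The special case applies with $D_{i,\alpha}=\sum_{\lambda_k\le\alpha}D_i^k$.

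\smallskip
{\sl Case 2: all values of $\ell$ have uncountable cofinality.} Fix $P$. The dual of $P(K)$ embeds in a divisible group, which is a direct sum of countable groups. So there is a continuous epimorphism $q$ onto $P(K)$ from a product of compact metrizable groups. By (i), the special case applies to this product, with constant filtrations in the factors. Apply it to the characters $\chi\circ q$, giving each the least of the corresponding values $\ell(\chi)$. Taking images under $q$ and using the pattern $(\Z,1)$, we get a filtration $(D^P_\alpha)$ in $P(K)$ such that each $\chi\in Y$ that is non-zero on $P(K)$ is non-zero on some $D^P_\alpha$ with $\alpha<\ell(\chi)$. There are countably many patterns and $\cf\ell(\chi)>\omega$, so $D_\alpha=\sum_PD^P_\alpha$ works.
\end{proof}

Every sequence in a finite power $\eta^r$ of an ordinal has a coordinatewise non-decreasing subsequence. So antichains in $\eta^r$ are finite, and every point of a subset of $\eta^r$ lies above one of the finitely many minimal points of that subset. We refer to this as \emph{Dickson's lemma}.

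Fix a group $G$ and a family $\mathscr E$ as in Lemma \ref{isolation}. For $T\subseteq G$, a pattern $P$, $E\in\mathscr E$ and an ordinal $\alpha$, let $\partial_{P,E,\alpha}T$ be the set of all $a\in G$ such that, for every subgroup $H$ with $|H|\le\|\alpha\|$,
\begin{equation}\label{rich}
\text{some }t\in T\cap(a+P(G))\text{ satisfies }P(K)\subseteq K(t/H)+E.
\end{equation}
This set grows with $T$ and shrinks as $\alpha$ grows.

\begin{lemma}\label{family}
Let $\mathscr S$ be a countable family of subsets of $G$ and $\zeta$ an infinite ordinal. There is a family $\mathscr T\supseteq\mathscr S$ of subsets of $G$, closed under all $\partial_{P,E,\alpha}$ with $\alpha<\zeta$, such that:
\begin{itemize}
\item[(i)] for each $b\in G$ there is a countable $\mathscr T_b\subseteq\mathscr T$ such that, if $b\in T\in\mathscr T$, then $b\in T'\subseteq T$ for some $T'\in\mathscr T_b$;
\item[(ii)] for each $a\in G$ there is a countable family $\mathscr W_a$ of subgroups of $G$ such that, if $T\in\mathscr T$, $\alpha<\zeta$ and $a\notin\partial_{P,E,\alpha}T$, then \eqref{rich} fails for some $H\in\mathscr W_a$ with $|H|\le\|\alpha\|$.
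\end{itemize}
\end{lemma}

\begin{proof}
An \emph{array} is a family $(T_x)_{x\in\eta^r}$ of subsets of $G$, where $\eta\ge\zeta$ and $r\in\N$, such that $x\le y$ implies $T_x\supseteq T_y$. It gives rise to the arrays
$$
(\partial_{P,E,\alpha}T_x)_{(x,\alpha)\in\eta^{r+1}}\qquad\text{and}\qquad T^*_x=\bigcap\{T_y:y_i<x_i\text{ for all }i\},\quad x\in(\eta+1)^r,
$$
an empty intersection being $G$. Starting from the constant arrays with values in $\mathscr S$, indexed by $\zeta$, these operations generate countably many arrays. Let $\mathscr T$ consist of all their entries.

(i) For each of these arrays, the set $Z=\{x:b\in T^*_x\}$ is closed under suprema of chains. So each point of $Z$ lies below a maximal one, and there are finitely many maximal points. Put the corresponding sets $T^*_x$ into $\mathscr T_b$. If $b\in T_y$, then $y'=(y_1+1,\dots,y_r+1)$ lies in $Z$, as $T^*_{y'}=T_y$. For a maximal $x\ge y'$ in $Z$ we have $b\in T_x^*\subseteq T_y$.

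(ii) For each array and each $P,E$, the set $\{(x,\alpha):a\notin\partial_{P,E,\alpha}T_x\}$ has finitely many minimal points. For each of them, put into $\mathscr W_a$ a subgroup of size at most $\|\alpha\|$ for which \eqref{rich} fails with $T=T_x$. The same subgroup serves for all larger pairs.
\end{proof}

\section{The main construction}

We construct a convergent sequence of homomorphisms, because its limit will control the kernel.

\begin{theorem}\label{construction}
Let $\mathscr S$ be a countable family of subsets of a group $G$, let $K^*$ be a closed subgroup of a compact group $K$, and let $(D_\alpha)$ be a filtration in $K$. Suppose that $D_0$ detects every $\chi\in(K^*)^\perp$, and that every other $\chi\in\du K$ is detected by some $D_{\alpha(\chi)}$. Then $G$ has a filtration $(H_\alpha)$ with the following property.

Let $\iota,\rho_1,\rho_2,\ldots\in\Hom(G,K)$, with $\rho_k\to\iota$ pointwise on $H_0$. Then there are $\pi_k\in\Hom(G,K)$, with $\pi_k\to\iota$ pointwise on $G$, such that $(\pi_1,\dots,\pi_m)(S)$ is dense in $K^m$ whenever $S\in\mathscr S$ and $m\in\N$ satisfy
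\begin{equation}\label{hyp}
\bigcup_{s\in S_F}\prod_{k=1}^m\bigl(\rho_k(s)+K(s/H_0)+K^*\bigr)\text{ is dense in }K^m\text{ for all finite }F\subseteq\du K\setminus(K^*)^\perp.
\end{equation}
Here $S_F=S\setminus\bigcup_{\chi\in F}\bigl(H_{\alpha(\chi)}+N_\chi(G)\bigr)$.
\end{theorem}

\begin{proof}
Write $G=\{g_\alpha:\alpha<\zeta\}$, where $\zeta$ is an infinite cardinal, and take $\mathscr T$, $\mathscr T_b$, $\mathscr W_a$ from Lemma \ref{family}. Well-order each $W\in\bigcup_a\mathscr W_a$ in type $|W|$. Call a subgroup $H$ \emph{$\alpha$-closed} if it is pure and, for all $a\in H$ and $W\in\mathscr W_a$, contains the elements of $W$ in positions below $\omega+\alpha$. In particular, it contains every such $W$ with $|W|\le\|\alpha\|$. Each set of size at most $\|\alpha\|$ lies in an $\alpha$-closed subgroup of size at most $\|\alpha\|$.

\smallskip
{\sl Step 1: the filtration.} We choose $\alpha$-closed subgroups $H_\alpha$ recursively. Let $H_0$ be countable and $0$-closed. At a limit $\alpha$ take the union, which is $\alpha$-closed. Given $H_\alpha$, a \emph{task at stage $\alpha$} is a tuple $(T,P,E,a,d)$ in which
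$$
T\in\bigcup_{b\in H_\alpha}\mathscr T_b,\qquad a\in H_\alpha\cap\partial_{P,E,\alpha}T,
$$
and $d=(d_1,\dots,d_m)$ is a finite sequence in $P(K)\cap D_\alpha$. There are at most $\|\alpha\|$ tasks; well-order them. For each in turn, choose $t$ as in \eqref{rich}, where $H$ is generated by $H_\alpha$ and the elements chosen for the earlier tasks. Let $H_{\alpha+1}$ be an $(\alpha+1)$-closed subgroup of size at most $\|\alpha\|$ containing $H_\alpha$, $g_\alpha$ and all these $t$. For $\alpha\ge\zeta$ put $H_\alpha=G$.

\smallskip
{\sl Step 2: the homomorphisms.} Given $\iota$ and $\rho_k$, we construct $\pi_k\to\iota$ so that $\pi_k=\rho_k$ on $H_0$, and so that the element $t$ chosen for any task $(T,P,E,a,(d_1,\dots,d_m))$ satisfies
\begin{equation}\label{task}
\pi_k(t)\in\pi_k(a)+d_k+E\qquad(k\le m).
\end{equation}
The groups $H_\alpha$ and the intermediate groups obtained by adjoining the elements $t$ one by one form a continuous well-ordered chain. We define the $\pi_k$ along it, keeping two properties on the current subgroup: each $\pi_k$ extends to a homomorphism $G\to K$, and $\pi_k\to\iota$ pointwise. Both pass to limits, the first by compactness of $\Hom(G,K)$.

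Suppose the $\pi_k$ are defined on a member $H$ of the chain. Apply Lemma \ref{section} to the restriction map from $\Hom(G,K)$ onto its image in $K^H$, and lift the null sequence $\pi_k-\iota$. This gives extensions $\pi_k'\in\Hom(G,K)$ converging to $\iota$ on $G$. If the next step does not come from a task, restrict them to the next subgroup. Otherwise it adjoins some $t$, and for $k\le m$ we have
$$
\pi_k'(t-a)-d_k\in P(K)\subseteq K(t/H)+E.
$$
Subtracting from $\pi'_k$ a suitable homomorphism that vanishes on $H$, we achieve \eqref{task}, and then restrict to $H+\grp t$. Only finitely many $k$ are affected, so convergence is preserved.

\smallskip
Now let $S$ and $m$ satisfy \eqref{hyp}. Fix $x\in K^m$ and a symmetric neighbourhood $V$ of $0$ in $K$. Take $F$ from Lemma \ref{Kronecker}, and then $s\in S_F$ with
\begin{equation}\label{near}
x_k\in\rho_k(s)+K(s/H_0)+K^*+V\qquad(k\le m).
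\end{equation}
Choose neighbourhoods $V_j$ of $0$ such that $V_1+\dots+V_n\subseteq V$ for all $n$.

\smallskip
{\sl Step 3: descent from $s$ to $H_0$.} Put $a_0=s$ and $T_0=S$. Suppose $a_{j-1}\in T_{j-1}\in\mathscr T$ and $a_{j-1}\notin H_0$. Let $\alpha_j<\zeta$ be the ordinal with $a_{j-1}\in H_{\alpha_j+1}\setminus H_{\alpha_j}$. Choose $T'_{j-1}\in\mathscr T_{a_{j-1}}$ with $a_{j-1}\in T'_{j-1}\subseteq T_{j-1}$. Lemma \ref{isolation} gives $P_j$, $E_j\subseteq V_j$ and $a_j\in H_{\alpha_j}$ such that
$$
a_{j-1}\in a_j+P_j(G),\qquad P_j(K)\subseteq K(a_{j-1}/H_{\alpha_j})+E_j.
$$
Put $T_j=\partial_{P_j,E_j,\alpha_j}T'_{j-1}\in\mathscr T$. Then $a_j\in T_j$. Otherwise, since $H_{\alpha_j}$ is $\alpha_j$-closed, the corresponding instance of \eqref{rich} would fail for some subgroup of $H_{\alpha_j}$, whereas $t=a_{j-1}$ satisfies it for all of them.

The ordinals $\alpha_j$ strictly decrease, so we reach some $a_n\in H_0$ with $n\ge0$. Define
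$$
M=\sum_{j=1}^n\bigl(P_j(K)\cap D_{\alpha_j}\bigr).
$$

\smallskip
{\sl Step 4: $x_k\in\rho_k(a_n)+M+V+V+V$ for all $k\le m$.} Let $\chi\in F$, and let $i$ be the number of indices $j$ with $\alpha_j\ge\alpha(\chi)$. Then $a_i\in H_{\alpha(\chi)}$, so $s-a_i\notin N_\chi(G)$. Hence $a_{j-1}-a_j\notin N_\chi(G)$ for some $j\le i$. This element lies in $P_j(G)$, so $\chi(P_j(K))\ne\{0\}$. Since $D_{\alpha_j}$ detects $\chi$, we get $\chi\notin M^\perp$. By the choice of $F$, it follows that $K^*\subseteq M+V$.

A character vanishing on $M+K^*$ is detected by $D_0$, so it vanishes on each $P_j(K)$. Thus $P_j(K)\subseteq\overline M+K^*$. As $s-a_n\in\sum_jP_j(G)$ and $a_n\in H_0$,
$$
\rho_k(s)+K(s/H_0)+K^*\subseteq\rho_k(a_n)+\overline M+K^*\subseteq\rho_k(a_n)+M+V+V.
$$
Together with \eqref{near}, this proves the assertion.

\smallskip
{\sl Step 5: ascent from $H_0$ to $S$.} By Step 4, there are $d^j\in(P_j(K)\cap D_{\alpha_j})^m$ such that
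$$
x_k\in\rho_k(a_n)+\sum_{j=1}^nd^j_k+V+V+V\qquad(k\le m).
$$
Put $t_n=a_n\in T_n\cap H_0$. Suppose $j\ge1$ and $t_j\in T_j\cap H_{\alpha_j+1}$. Since $a_{j-1}\in H_{\alpha_j+1}$ and $\|\alpha_j+1\|=\|\alpha_j\|$, the tuple $(T'_{j-1},P_j,E_j,t_j,d^j)$ is a task at stage $\alpha_j+1$. Let $t_{j-1}$ be the element chosen for it. Then $t_{j-1}\in T_{j-1}\cap H_{\alpha_j+2}$. If $j\ge2$, then $\alpha_j+2\le\alpha_{j-1}+1$, so we can continue.

We end with $t_0\in S$. By \eqref{task}, $\pi_k(t_0)\in\rho_k(a_n)+\sum_jd^j_k+V$, and so $\pi_k(t_0)\in x_k+V+V+V+V$ for all $k\le m$. Since $x$ and $V$ were arbitrary, $(\pi_1,\dots,\pi_m)(S)$ is dense in $K^m$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{products}}\label{sec:proofs}

Both proofs use the following observation. If \eqref{hyp} holds for all $m$, then $\pi=(\pi_k)_k:G\to K^\omega$ sends $S$ densely in $K^\omega$. Moreover, $\ker\pi\subseteq\ker\iota$, because $\pi_k\to\iota$.

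\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\to$(ii) follows from Lemma \ref{necessary}(ii), with $\rho=\pi$.

Assume (ii). Apply Lemma \ref{detect}(ii) to $Y=\du K\setminus(K^\circ)^\perp$ and $\ell=\delta$; its hypotheses hold by tameness and Proposition \ref{basic}(iii). Add to each term of the filtration a countable subgroup detecting all of $(K^\circ)^\perp$, given by Lemma \ref{detect}(i). Theorem \ref{construction} now applies with $\mathscr S=\{S\}$, $K^*=K^\circ$ and $\alpha(\chi)<\delta(\chi)$.

Since $|H_{\alpha(\chi)}|<\delta(\chi)$ for $\chi\in Y$, every $K$-wide subset of $S$ meets every $S_F$. By (ii), $\rho(S_F)+K^\circ$ is dense in $K$. So \eqref{hyp} holds for $m=1$ and $\rho_k=\iota=\rho$, which proves (i).

If $K^\circ=K$, then \eqref{hyp} only says that each $S_F$ is non-empty. It then holds for all $m$, with $\rho_k=\iota$ arbitrary, and the observation above gives the last assertion.
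\end{proof}

We need Mycielski's theorem \cite[Theorem 1]{My} in the following form. \emph{Let $\Omega$ be a non-empty Polish space without isolated points, and let $R_l\subseteq\Omega^l$ be comeagre for each $l\in\N$. Then some set $\Lambda\subseteq\Omega$ meets every non-empty open set in $\cont$ points, and every $l$-tuple of distinct points of $\Lambda$ lies in $R_l$, for all $l$.}

\begin{proof}[Proof of Theorem \ref{products}]
Lemma \ref{necessary}(ii) gives (i)$\to$(ii), and Proposition \ref{basic}(iv) gives (ii)$\to$(iii). It remains to prove the final assertion for a countable family $\mathscr S$ of sets satisfying (iii).

Write $K=K'\times K^*$, where $K'=\prod_{i\in I}L_{n(i)}$ collects the factors with $\kappa_n\le\cont$. Then $|I|\le\cont$ and $|(K^*)^\perp|\le\cont$. For $\chi\notin(K^*)^\perp$, choose a non-zero component $\psi_\chi\in\du{L_n}$ of $\chi$ with $\kappa_n$ as large as possible, and put $\ell(\chi)=\log\kappa_n>\omega$. Each value $\tau$ is taken at most $2^\tau$ times. By the two parts of Lemma \ref{detect}, Theorem \ref{construction} applies with $\alpha(\chi)<\ell(\chi)$. Let $(H_\alpha)$ be the resulting filtration. We must find $\rho_k$, converging to $\iota$ on $H_0$, for which \eqref{hyp} holds for all $m$ and all $S\in\mathscr S$.

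Let $L=\prod_nL_n$ and $\Gamma=\Hom(G,L)$. The restrictions of members of $\Gamma$ to $H_0$ form a compact metrizable group $Z$. Let $S\in\mathscr S$, let $\psi=(\psi_1,\dots,\psi_r)$ with $r\ge0$, $0\ne\psi_j\in\du{L_{n_j}}$ and $\kappa_{n_j}>\cont$, and let $x=(x_1,\dots,x_r)$ with ordinals $x_j<\log\kappa_{n_j}$. Put
$$
S_{\psi,x}=S\setminus\bigcup_{j=1}^r\bigl(H_{x_j}+N_{\psi_j}(G)\bigr).
$$
This set still satisfies (iii). Each $S_F$ contains such a set, since $N_\chi(G)\subseteq N_{\psi_\chi}(G)$. For $l\in\N$ and a non-empty member $U$ of a fixed countable base of $L^l$, let $O(S,\psi,x,U)$ be the image in $Z^l$ of
$$
\{\gamma\in\Gamma^l:\gamma(S_{\psi,x})\cap U\ne\emptyset\}.
$$

\smallskip
{\sl Claim 1: $O(S,\psi,x,U)$ is open and dense.} It is open because $\Gamma^l\to Z^l$ is an open map. Let $W\subseteq\Gamma^l$ be open and non-empty. Apply Lemma \ref{Kronecker} to $\Gamma^l\times L^l$, with the whole group as the closed subgroup. We get finitely many non-zero characters $(\eta,\chi)$ such that every subgroup annihilated by none of them meets $W\times U$. If $(\eta,\chi)$ annihilates $M_s=\{(\gamma,\gamma(s)):\gamma\in\Gamma^l\}$, then $\chi\ne0$, and all such $s$ lie in one coset of $N_\chi(G)$. By (iii) and Proposition \ref{basic}(iv), some $s\in S_{\psi,x}$ avoids these finitely many cosets. Then $\gamma(s)\in U$ for some $\gamma\in W$.

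\smallskip
{\sl Claim 2: there are only countably many distinct sets $O(S,\psi,x,U)$.} We may fix $S,\psi,U$. For each $W$ in a countable base of $Z^l$, the set $\{x:W\not\subseteq O(S,\psi,x,U)\}$ is upward closed. By Dickson's lemma it has finitely many minimal points. Let $\Xi$ be the countable set of all coordinates of all these points. Then $O(S,\psi,x,U)$ depends only on the initial segments $\{\xi\in\Xi:\xi\le x_j\}$, $j\le r$, and $\Xi$ has countably many initial segments.

\smallskip
So for each $l$ the intersection $R_l$ of these subsets of $Z^l$ is comeagre. Apply Mycielski's theorem to $\Omega=Z\times\{0,1\}^\omega$ and the preimages of the $R_l$. For $i\in I$, view the $i$th coordinate $\iota_i$ of $\iota$ as an element of $\Gamma$. Since $|I|\le\cont$, we can choose distinct points of $\Lambda$, indexed by $(k,i)\in\N\times I$, whose first coordinates $z_{k,i}\in Z$ converge to $\iota_i|_{H_0}$ as $k\to\infty$. Extend $z_{k,i}$ to $\gamma_{k,i}\in\Gamma$. Let the $i$th coordinate of $\rho_k$ be $\gamma_{k,i}$ followed by the projection onto $L_{n(i)}$, and let the $K^*$-component of $\rho_k$ be that of $\iota$. Then $\rho_k\to\iota$ on $H_0$.

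To check \eqref{hyp}, fix $S,m,F$ and take $S_{\psi,x}\subseteq S_F$. This set is non-empty, which suffices if $I=\emptyset$. Otherwise consider a non-empty open subset of $(K')^m$ depending on $l$ coordinates $(k,i)$. Its preimage in $L^l$ contains a basic set $U$. The corresponding tuple $(z_{k,i})$ lies in $R_l\subseteq O(S,\psi,x,U)$. So there are $s\in S_F$ and $\gamma'_{k,i}\in\Gamma$, agreeing with $\gamma_{k,i}$ on $H_0$, such that $(\gamma'_{k,i}(s))\in U$. Replacing these $\gamma_{k,i}$ by $\gamma'_{k,i}$ changes each $\rho_k(s)$ by an element of $K(s/H_0)$. This proves \eqref{hyp}. Since $K\cong K^\omega$, the observation at the start of this section completes the proof.
\end{proof}

\section{Questions}\label{sec:questions}

Theorem \ref{main} reduces the problem to the separable quotient $K/K^\circ$, and gives no information when $K$ itself is separable. Theorem \ref{products} and Corollary \ref{torsionfree} cover many separable and non-tame targets, but not all. By Example \ref{sharp}, a general answer needs a condition beyond wideness.

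\begin{question}
What is the criterion when $G$ has torsion and $K$ is an arbitrary separable or non-tame compact group?
\end{question}

Without GCH there may be a gap between Corollary \ref{powers} and Example \ref{sharp}.

\begin{question}
Let $\tau=\log\kappa$ have countable cofinality. What is the least weight of a compact group $L$ for which \eqref{cover} does not guarantee that $S$ can be sent densely in $L^\kappa$?
\end{question}

Our control of kernels uses the isomorphism $K\cong K^\omega$.

\begin{question}
Does Theorem \ref{completion} hold for every tame compact group $K$ with $K^\circ=K$?
\end{question}

\end{document}
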